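# Vortex Order at Irrational Flux in the Frustrated Two-Dimensional $XY$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the square-lattice frustrated $XY$ model has a finite-temperature transition to an ordered vortex pattern for every flux $f$, rational or irrational, in an interval around $1/3$ and in an interval around $1/2$. The transition temperature is bounded below uniformly on these intervals, and near $1/3$ the ordered phase selects one lattice diagonal. We also prove that Halsey's staircase state is the exact ground state at $f=1/3$, but is not the ground state at any irrational $f$, the golden mean included, or at any rational $f$ of large denominator. Finite-temperature order at the golden mean itself remains unproved.

---

A Josephson junction array in a perpendicular magnetic field is among the simplest systems in which a crystal must adapt to a periodic substrate. The field sets the density of vortices, and the array restricts their positions. The resulting phases have been probed by transport [1] and imaged directly [2]. When the density is irrational no periodic pattern fits, and it has long been disputed whether any order then survives at nonzero temperature. In this Letter we prove that it does on two intervals of field, and we show that the standard candidate for the ground state fails at every irrational field.

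The array is described by

$$\mathcal H=-J\sum_{\langle ij\rangle}\cos\phi_{ij},\qquad \phi_{ij}=\theta_i-\theta_j-A_{ij},\tag{1}$$

where the $A_{ij}$ sum to $2\pi f$ around each plaquette. We set $J=k_B=1$, take $\phi_{ij}\in(-\pi,\pi]$, and measure distances between angles on the circle. The four angles met on going counterclockwise around a plaquette $p$ define its vortex number $n_p$:

$$\phi_1+\phi_2+\phi_3+\phi_4=2\pi(n_p-f).\tag{2}$$

Conversely, any bond angles obeying (2) with integer $n_p$ come from some $\theta$. Translations and $90^\circ$ rotations are symmetries up to a change of gauge.

Early arguments suggested that the superconducting transition temperature vanishes at irrational $f$ [3], while early simulations suggested a glass [4]. Denniston and Tang [5] simulated rational approximants of $(3-\sqrt5)/2$ and found that the vortices align along one diagonal below $T\approx0.13$. For four approximants they also found striped states lying below Halsey's staircase states [6]. Gupta, Teitel and Gingras saw vortex ordering in the corresponding Coulomb gas [7]. Later scaling studies instead favored a zero-temperature transition [8,9], in Ref. [9] also for the vortices. The evidence on both sides is numerical or heuristic. The only proof of vortex order we know of is for $f=1/2$ exactly [10]. Like related results for other $O(2)$ models [11], it uses reflection positivity, which is not available at general $f$.

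We prove two theorems. Let $E_0(f)$ be the ground-state energy per site.

**Theorem 1.** *One has $\max_f E_0(f)<-4/\pi$. Consequently a staircase state attains $E_0(f)$ for no irrational $f$, and for only finitely many rational $f$ modulo 1.*

Now let $f_0$ be $1/3$ or $1/2$. For $f_0=1/3$, let $a$ label the six patterns $n^a$ that have a vortex on every third diagonal, $x\pm y\equiv\text{const}\pmod 3$. For $f_0=1/2$, let $a$ label the two checkerboards.

**Theorem 2.** *For every $\epsilon>0$ there are $\delta_0,T_0>0$ with the following property. If $|f-f_0|\le\delta_0$ and $0<T\le T_0$, then for each $a$ the model (1) has an infinite-volume Gibbs state, of period 6 in the bond angles, in which*

$$\operatorname{Prob}(n_p\neq n^a_p)\le\epsilon\quad\text{for every plaquette }p.\tag{3}$$

Diagonal order is measured by $M_d$, the spatial average of $\langle n_p(n_{p+(1,1)}-n_{p+(1,-1)})\rangle$. Near $f=1/3$, Eq. (3) gives $M_d=\pm\frac13+O(\epsilon)$. For $T>4$ the Gibbs state is unique by Dobrushin's criterion [12], so it has all the lattice symmetries. The ordering temperature therefore lies in $[T_0,4]$ throughout both intervals. This includes irrationals whose continued fractions end like that of the golden mean, together with all their high approximants.

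We begin with the ground states. Call the bonds joining the diagonals $x+y=k$ and $x+y=k+1$ *staircase $k$*. In Halsey's states [6], $\phi=\gamma_k$ on its rightward bonds and $\phi=-\gamma_k$ on its upward bonds. Here $\gamma_k$ is $\gamma_0+\pi fk$, reduced modulo $\pi$ to $[-\pi/2,\pi/2]$. The energy per site is $-4/\pi$ for irrational $f$. If $f$ has denominator $q$, the best choice of $\gamma_0$ gives

$$E_{\rm st}=-\frac{2}{q\sin(\pi/2q)},\tag{4}$$

which tends to $-4/\pi$ from below as $q\to\infty$.

Let $f$ be irrational, and suppose first that $\gamma_0=\pi/2$. Rotate all phases with $x+y\ge1$ by $\pi/2$. The angles on staircase 0 become $0$ on rightward bonds and $\pi$ on upward bonds, so the energy is unchanged. We show that the new state is unstable. Staircases $\pm k$ have stiffness $\rho_k=\cos\gamma_{\pm k}=|\sin\pi fk|>0$ for $k\ge 1$. Define

$$R=\sum_{k=1}^N\frac1{\rho_k},\qquad g_0=1,\qquad g_{k-1}-g_k=\frac1{\rho_kR}\quad(1\le k\le N),$$

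so that $g_N=0$, and put $g_k=0$ for $k>N$. With $d=x+y$, $s=x-y$ and $\lambda=1/(2N)$, add $t\psi$ to the phases, where

$$\psi=g_{-d}\cos\lambda s\quad(d\le0),\qquad \psi=g_{d-1}\sin\lambda s\quad(d\ge1).$$

Average the energy change along the diagonals. The term linear in $t$ vanishes, because $\psi$ has zero mean on each diagonal. What remains is $\frac12Bt^2+O(t^3)$, where $B$ sums the averages of $\cos\phi_{ij}\,(\psi_i-\psi_j)^2$. Staircase 0 contributes $(1-\sin\lambda)-(1+\sin\lambda)$, so

$$\begin{aligned}B&=2\sum_{k=1}^N\rho_k\left[(g_{k-1}-g_k)^2+2g_{k-1}g_k(1-\cos\lambda)\right]-2\sin\lambda\\&\le\frac2R+2N\lambda^2-2\sin\lambda .\end{aligned}\tag{5}$$

The numbers $fk$ are equidistributed modulo 1 and $\int_0^1dx/\sin\pi x=\infty$, so $R/N\to\infty$. Thus $N$ times the last line of (5) tends to $-1/2$. We can therefore fix $N$ and $t$ so that the operation lowers the energy by some $\Delta>0$ per site of a diagonal.

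The operation changes only the angles on staircases $-N,\dots,N$, and its energy gain is continuous in $\gamma_0$ modulo $\pi$. (For $\gamma_0$ near $-\pi/2$, rotate by $-\pi/2$ instead.) It therefore gains at least $\Delta/2$ at every staircase whose $\gamma_k$ is within a small $\zeta$ of $\pm\pi/2$. These staircases have density $2\zeta/\pi$, and for small $\zeta$ they are more than $2N+1$ apart. Operating on all of them gives $E_0(f)\le-4/\pi-\zeta\Delta/\pi$.

For rational $f$, Eq. (4) already gives $E_0(f)<-4/\pi$. The function $E_0$ has period 1. It is also continuous [13], since the minimum energy per site of an $L\times L$ box is continuous in $f$ and approximates $E_0$ uniformly to $O(1/L)$. Its maximum is therefore attained and lies below $-4/\pi$, hence below (4) for all large $q$. This proves Theorem 1.

At $f_0=1/3$ and $1/2$ the ground states can be found exactly. Put $\delta=f-f_0$, with $|\delta|\le0.1$, and define a plaquette energy

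$$h_p=\sum_{k=1}^4u(\phi_k)-u_0+2\pi|\delta|,\tag{6}$$

where

$$\begin{aligned}u(\phi)&=1-\cos\max(\phi,0)-\phi/\pi,& u_0&=2/3&&(f_0=1/3),\\ u(\phi)&=(1-\cos\phi)/2,& u_0&=2-\sqrt2&&(f_0=1/2).\end{aligned}$$

In both cases $u$ extends to a periodic function with a Lipschitz derivative and $|u'|\le1$. Also $u(\phi)+u(-\phi)=1-\cos\phi$. Hence $\sum_ph_p$ equals (1) up to a constant and boundary terms.

We claim that $h_p\ge0$ at $f=f_0$. The case $f=1/2$ is well known [3,14]. With $s=(\phi_1+\phi_2)/2$, one has $\sum\cos\phi_k\le2|\cos s|+2|\sin s|\le2\sqrt2$. Since the pairing of the angles is arbitrary, equality requires four equal angles $\pm\pi/4$.

For $f=1/3$, put $t_k=\max(\phi_k,0)$. Equation (2) gives $h_p=\sum_k(1-\cos t_k)-2n_p$, and there are four cases.

- If $n_p\le0$, then $h_p\ge0$, with equality only if $n_p=0$ and all $\phi_k\le0$.
- If $n_p=2$, then $\sum t_k\ge10\pi/3$. The bound $1-\cos t\ge2-(\pi-t)$ gives $h_p\ge4-2\pi/3>0$.
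- If $n_p=1$ and all $t_k\le5\pi/6$, use $1-\cos t\ge\frac12+\frac{\sqrt3}2(t-\frac\pi3)$. This holds on $[0,5\pi/6]$, because the difference falls to zero at $\pi/3$, rises until $2\pi/3$, and then falls to $(1+\sqrt3)/2-\sqrt3\pi/4>0$. Since $\sum t_k\ge4\pi/3$, we get $h_p\ge0$, with equality only if all $\phi_k=\pi/3$.
- If $n_p=1$ and $t_1>5\pi/6$, that bond contributes more than $1.86$. The other three $t_k$ sum to at least $\pi/3$. They contribute at least $3(1-\cos\frac\pi9)>0.18$, by convexity if all are below $\pi/2$ and trivially otherwise. So $h_p>0$.

The six patterns $n^a$ achieve $h_p=0$ everywhere, with angle $\pi/3$ around each vortex and $0$ on all other bonds. These are the staircase states, so $E_0(1/3)=-4/3$. For either $f_0$, write $\phi^a$ for the bond angles of ground state $a$.

These states are rigid in the following sense:

**(R)** *Let $f=f_0$, and let $h_p=0$ throughout a square of at least $5\times5$ plaquettes. Then there is an $a$ such that $\phi=\phi^a$ on every plaquette of the square, except possibly the four corner plaquettes and their eight neighbors.*

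For $f_0=1/2$ this is immediate, since adjacent plaquettes have opposite signs. For $f_0=1/3$, the equality cases show that vortices are never adjacent and that a bond between two empty plaquettes has angle 0. By (2), an empty plaquette has at most two vortex neighbors. It has exactly two if it is *inner*, meaning that all four of its neighbors lie in the square.

The sequence vortex, empty, vortex cannot occur in a row. If it did, the plaquettes above and below the middle one would be empty, and at least one of them is inner. That one would also have empty left and right neighbors, leaving it at most one vortex neighbor. The same holds for columns. Nor can three consecutive plaquettes of a non-boundary row be empty, because the middle one would then have vortices above and below.

So any three consecutive plaquettes of a non-boundary row or column contain exactly one vortex. In such a row $y$ the vortices lie at $x\equiv s(y)\pmod3$. Three successive values of $s$ must be distinct, so $s(y)\equiv\pm y+\text{const}$. The columns extend this pattern to all but the corner plaquettes. The pattern fixes every bond between two non-corner plaquettes, and (2) fixes the remaining outer bonds claimed in (R).

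For $f\ne f_0$, shifting one angle of a plaquette by $2\pi\delta$ restores the flux $f_0$ and changes $\sum u$ by at most $2\pi|\delta|$. Since $\phi^a$ is a minimum at flux $f_0$ and $u'$ is Lipschitz, we obtain for every $a$

$$0\le h_p\le8,\qquad h_p\le C\left(\max_k|\phi_k-\phi^a_k|^2+|\delta|\right).\tag{7}$$

Here and below, $C$ denotes absolute constants.

We now turn to Theorem 2. A Peierls argument removes a domain wall by applying a symmetry to its interior. For a wall between opposite diagonals that symmetry is a rotation, which does not preserve the shape of the interior. Pirogov–Sinai theory [15] avoids this problem by comparing the free energies of the phases through a cluster expansion. Here spin waves and the long-range interaction of the excess vortices obstruct the expansion. We keep the induction on size used in that theory, but obtain the comparison from entropy inequalities.

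The parameters are chosen in this order: a small $\alpha>0$, an integer $w$, an integer $M$, and finally $\delta_0$ and $T_0\le1$. Take $w\ge\max(13,\alpha^{-2})$ with $w\equiv1\pmod6$. Put $m=w^2$ and $\eta=m^{-2}$, and require $|\delta|\le\eta$.

We use a boundary condition that favors one pattern but leaves the phases free. Partition the sites into $m\times m$ *cells*. A *region* $U$ is a finite union of cells. It has $|U|$ cells, and $|\partial U|$ cell sides on its boundary. In coordinates $0\le x,y\le m-1$ within a cell, the *collar* of the bottom side is the rectangle

$$2w\le x\le m-1-2w,\qquad 0\le y\le w.$$

Rotations give the other three collars, and the four are disjoint. A side of a cell has *type* $a$ if $\phi$ is within $\eta$ of $\phi^a$ on every bond of its collar. Define

$$\begin{aligned}H^a_U&=\sum_{p\subset U}h_p+9m\,\#\{\text{boundary sides of }U\text{ not of type }a\},\\ F^a(U)&=-T\ln\int e^{-H^a_U/T}\prod_{i\in U}\frac{d\theta_i}{2\pi}.\end{aligned}\tag{8}$$

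Regions can be cut apart at a controlled cost. In a region $\Lambda$ with boundary condition $a$, give each cell $X$ an energy $e(X)\ge0$. It consists of $h_p/4$ for each corner in $X$ of a plaquette $p\subset\Lambda$, plus the boundary penalties of $X$. Then $H^a_\Lambda=\sum_Xe(X)$. For $U\subset\Lambda$, positivity of $h_p$ gives

$$H^b_U\le\sum_{X\in U}e(X)+9m\,\#\{\text{sides of }U\text{ facing }\Lambda\setminus U\text{, not of type }b\}.\tag{9}$$

This holds for $b=a$, and for every $b$ if no side of $U$ lies on $\partial\Lambda$.

Regions can also be joined cheaply. If $U$ and $U'$ are disjoint and meet along $k$ sides, then

$$F^a(U\cup U')\le F^a(U)+F^a(U')+Cwk.\tag{10}$$

The cost per side is of order $\sqrt m$, far below the cost of order $m$ for a wall. (Related zero-temperature interpolations appear in Ref. [16].)

To prove (10), add $t\chi$ to the phases in the collar on the $U$ side of each seam. Each seam has its own $t\in[-\pi,\pi]$, and

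$$\chi=w^{-1}\min(w-y,\ x-2w,\ m-1-2w-x).$$

This affects only that collar and the seam, which has at most $m+1$ new plaquettes. If either of the two facing sides is not of type $a$, take $t=0$. The seam then costs at most $8(m+1)\le9m$, which is paid for by the penalty that disappears.

Otherwise choose $t$ so that the bond crossing the seam at $x=3w$ equals $\phi^a$. We have $\chi=1$ along the seam for $3w\le x\le m-1-3w$. By (2), the deviations from $\phi^a$ of successive crossing bonds there differ by at most $2\eta+2\pi|\delta|$, so they all stay below $9/m$. By (7), this part of the seam costs at most $C$. The remaining seam plaquettes, at most $6w+2$ of them, cost at most $Cw$. The collar has at most $mw$ plaquettes, each now of energy at most $C/w^2$, so it also costs at most $Cw$.

Changing $t$ by at most $\eta$ alters these costs by at most $C$. For fixed values of the $t$'s, the shift preserves the integration measure in (8). Averaging over independent uniform $t$'s therefore bounds the joint partition function below by the product of the separate ones times $[(\eta/2\pi)e^{-Cw/T}]^k$. Since $T\ln(2\pi/\eta)\le Cw$, this proves (10).

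We next locate the domain walls. By (R) and compactness, there is an absolute constant $c\in(0,1)$ with the following property. If $|\delta|\le c$, any $5\times5$ square of plaquettes with energy below $c$ has $\phi$ within $0.1$ of some $\phi^b$ on its central $3\times3$ part. Different ground states differ by at least $\pi/3$ on some bond of every $2\times2$ square. Hence $b$ is unique, and it is constant along any strip of width 5 whose total energy is below $c$.

Put $\sigma=c/20$ and call a cell *light* if $e(X)<\sigma m$. At least $m/10$ disjoint strips of width 5 cross a cell from one collar to the opposite collar, in each direction. A light cell thus has both a horizontal and a vertical strip of energy below $c$. Horizontal and vertical strips cross, so all such strips carry the same $b$. We call this the *label* of the cell.

Adjacent light cells have the same label, since one of the strips crossing both has energy below $2\sigma m/(m/10)=c$. A light cell on $\partial\Lambda$ pays no penalty, so its outer collar forces the label $a$. We regard cells outside $\Lambda$ as light, with zero energy and label $a$.

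Call a cell of $\Lambda$ *quiet* if $e(X)<\kappa$. By (R) and compactness, we can choose $\kappa=\kappa(m)\in(0,\sigma m)$ so that, for $|\delta|\le\kappa$, a quiet cell has $\phi$ within $\eta$ of one $\phi^b$ on all but the twelve plaquettes at its corners. Its four sides then have type $b$, and $b$ is its label.

Group the cells into $M\times M$ *blocks*, where $M\ge\sigma m/(\alpha\kappa)$ is a multiple of 6. A block is *good* if its energy is below

$$\tau=\alpha\sigma mM,$$

and *bad* otherwise. A good block has fewer than $\alpha M$ cells that are not light. Its entirely light rows and columns cross one another, so they share one label, the label of the block. For $\alpha<1/2$, adjacent good blocks have an entirely light row or column in common, and hence the same label.

In a good block of $\Lambda$, at most $\alpha^2M^2$ cells lie in neither an entirely light row nor an entirely light column. At most $\tau/\kappa\le\alpha^2M^2$ cells are not quiet. Thus all but $2\alpha^2M^2$ of its cells are quiet and carry the label of the block. We call the others *exceptional*.

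Call a region *admissible* if it is a union of blocks, for some placement of the block grid on the cells, and its complement is connected through sides. Its *size* is the side, in blocks, of the smallest square containing it. We prove the following by induction on $n$:

**P($n$)** *In every admissible region of size at most $n$, with any boundary condition $a$, each block is good with label $a$ with probability at least $1-\alpha^2$.*

The first half of the induction shows that P($n$) implies

$$|F^a(\Lambda)-F^b(\Lambda)|\le C\alpha^2m\,|\partial\Lambda|\tag{11}$$

for all $a,b$ and all admissible $\Lambda$ of size at most $n$. The argument adapts the chain-rule proof of Shearer's entropy inequality [17].

Order the cells of $\Lambda$. In the Gibbs measure of $H^a_\Lambda$, put

$$v(X)=\langle e(X)\rangle-T\,S(X\mid\text{earlier cells}),\qquad v(U)=\sum_{X\in U}v(X),$$

where $S$ is the entropy of the phases relative to the uniform measure. The chain rule gives $v(\Lambda)=F^a(\Lambda)$. Conditioning lowers entropy, so $\sum_{X\in U}S(X\mid\text{earlier cells})\le S(U)$.

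Let $\nu_X$ be the probability that $X$ is not a quiet cell with label $a$. The Gibbs variational principle and (9) give

$$F^a(U)\le\langle H^a_U\rangle-TS(U)\le v(U)+9m\sum\nu_X,$$

where the sum runs over adjacent pairs $X\in U$, $Y\in\Lambda\setminus U$. For a lower bound on $F^a(U)$, apply this to $\Lambda\setminus U$ and use (10) together with $v(\Lambda)=F^a(\Lambda)$. The two bounds combine into

$$|F^a(U)-v(U)|\le\sum\omega_{XY},\qquad \omega_{XY}=9m(\nu_X+\nu_Y)+Cw,\tag{12}$$

summed over the same pairs. By P($n$), $\sum_{X\in\Lambda}\nu_X\le3\alpha^2|\Lambda|$. Since also $w\le\alpha^2m$, the total of $\omega$ over all adjacent pairs in $\Lambda$ is at most $C\alpha^2m|\Lambda|$.

Now identify cells with points of $\mathbb Z^2$, and let $Q=\{0,\dots,L-1\}^2$ with $L=nM$. This square is admissible, so (12) holds in it for each boundary condition $b$, with functions $v^b_Q$ and $\omega^b_Q$. For $Z\in Q$, cut $\Lambda$ into pieces along the tiling by the squares $Q+Z+L\mathbb Z^2$. We apply (12) twice and average over $Z$.

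First apply it in $\Lambda$. It shows that $F^a(\Lambda)$ differs from the sum of the free energies of the pieces by at most twice the weight of the cut pairs. Each pair is cut for a fraction $1/L$ of the shifts. Each nonempty row of $\Lambda$ has at most $L$ cells and at least two boundary sides, so $|\Lambda|/L\le|\partial\Lambda|$. The average error is therefore at most $C\alpha^2m|\partial\Lambda|$.

Next translate each piece into $Q$. Its pattern becomes a translate of $a$, which we write $a-Z$. Apply (12) in $Q$. Every pair contributing to the error is the image of a boundary side of $\Lambda$, and a given side lands on a given pair for at most one $Z$. Bounding $\omega_Q^{a-Z}$ by $\sum_b\omega_Q^b$, we find that the average error is again at most $C\alpha^2m|\partial\Lambda|$.

Up to these two errors, $F^a(\Lambda)$ equals

$$\frac1{L^2}\sum_{Z\in Q}\sum_{X\in\Lambda}v_Q^{a-Z}\big((X-Z)\bmod L\big)=\frac1{L^2}\sum_{Y\in Q}\sum_{X\in\Lambda}v_Q^{a+Y-X}(Y)=\frac{|\Lambda|}{L^2}\,\overline{F^a},\tag{13}$$

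where $\overline{F^a}$ is the mean of $F^b(Q)$ over the lattice translates $b$ of $a$. The last equality holds because the cells of $\Lambda$ are equally distributed modulo 6 and $m\equiv1\pmod6$. For $f_0=1/2$ the two patterns are translates of each other. For $f_0=1/3$, rotating $Q$ by $90^\circ$ exchanges the two families of translates. In both cases $\overline{F^a}$ is independent of $a$, which proves (11).

The second half of the induction derives P($n$) from (11) at size $n-1$. The starting case P(0) is empty. Fix $a$ and an admissible $\Lambda$ of size at most $n$. A *contour* $\Gamma$ is a maximal set of bad blocks connected through sides or corners, and $|\Gamma|$ is its number of blocks.

Split the complement of $\Gamma$ into components connected through sides. In each component, the blocks touching $\Gamma$ at a side or corner are good. They are also connected through sides, as one sees by following the boundary curve of the component [18]. They thus share a label, which we assign to the component. These layers let a path go around any outermost contour, so all blocks exterior to every contour have label $a$. Hence a block that is not good with label $a$ belongs to, or is surrounded by, a contour whose unbounded component has label $a$.

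Fix such a $\Gamma$ and the labels of its components. For $1\le r\le M-1$, shift the block grid by $(r,r)$ cells, and let $W$ be the union of the shifted blocks that meet $\Gamma$. There are at most $4|\Gamma|$ of them, so $|\partial W|\le16M|\Gamma|$. Let $\Lambda_b$ consist of the cells of $\Lambda\setminus W$ that lie in components labeled $b$. Different $\Lambda_b$ share no sides.

Because the complement of $\Lambda$ is connected, every bounded component lies inside $\Lambda$. For $b\ne a$, the region $\Lambda_b$ is therefore a union of shifted blocks, of size less than $n$, and all its boundary sides face $W$. Its complement is connected, since $W$ is connected and every other component adjoins $\Gamma\subset W$. So (11) applies to $\Lambda_b$.

A cell just outside $W$ lies in one of the at most $8|\Gamma|$ good blocks touching $\Gamma$. Each cell side lies on the shifted grid for at most one $r$. In any configuration with this contour, there is therefore an $r$ for which at most

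$$\frac{4\cdot2\alpha^2M^2\cdot8|\Gamma|}{M-1}\le128\,\alpha^2M|\Gamma|$$

sides of $\partial W$ have an exceptional outer cell. For that $r$, Eq. (9) and the definition of a bad block give

$$H^a_\Lambda\ge\tau|\Gamma|+\sum_bH^b_{\Lambda_b}-C\alpha^2mM|\Gamma|.\tag{14}$$

We also need an upper bound on $F^a(\Lambda)$. For small enough $\delta_0$ and $T_0$, every region inside a single shifted block has $F^a\le1$. Indeed, there are finitely many shapes, and each has $H^a\le1/2$ on a fixed neighborhood of ground state $a$ once $\delta$ is small. Use (10) to assemble $\Lambda$ from the $\Lambda_b$ and the at most $4|\Gamma|$ such pieces of $W\cap\Lambda$. Then use (11) to change the boundary condition of $\Lambda_b$ from $a$ to $b$. The result is

$$F^a(\Lambda)\le\sum_bF^b(\Lambda_b)+C\alpha^2mM|\Gamma|.\tag{15}$$

The wall energy $\tau$ is of first order in $\alpha$, while both errors are of second order with absolute constants. Fix $\alpha$ so small that the two errors total at most $\tau|\Gamma|/2$. Integrating $e^{-H_\Lambda^a/T}$ with the bound (14), normalizing with (15), and summing over $r$ gives

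$$\operatorname{Prob}(\Gamma\text{ occurs with the given labels})\le Me^{-\tau|\Gamma|/2T}.\tag{16}$$

At most $C^k$ contours of $k$ blocks contain or surround a given block, and each has at most $6^{4k}$ labelings. The probability that the block is not good with label $a$ is thus at most $M\sum_{k\ge1}(Ce^{-\tau/2T})^k$. This is below $\alpha^2$ for $T\le T_0$, with $T_0$ independent of $n$ and $f$. The induction is complete.

It remains to take the thermodynamic limit. Apply P($n$) to large squares. The expected fraction of plaquettes on which $\phi$ is not within $\eta$ of $\phi^a$ is at most $3\alpha^2+(2m+12)/m^2\le4\alpha^2$, where the second term counts seams and corners. Average the measure over translations by multiples of 6 across the square, and take a weak subsequential limit. Away from the boundary the interaction is (1), which is continuous and of finite range, so the limit is a Gibbs state [12].

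There are 36 translation classes of plaquettes. In the limit, each plaquette is therefore within $\eta$ of $\phi^a$ with probability at least $1-144\alpha^2$, and on that event (2) forces $n_p=n^a_p$. Choosing $\alpha$ so that also $144\alpha^2\le\epsilon$ proves Theorem 2.

Recent images of finite arrays [2] show the checkerboard surviving small changes of field around $f=1/2$, in agreement with Theorem 2. Near $f=1/3$ they show the pattern breaking into domains. Theorem 2 implies that a sufficiently small change of field does not force such fragmentation in equilibrium. A quantitative comparison is not possible, because we have not estimated $\delta_0$ or $T_0$, and the values this proof yields would be very small.

For the same reason, Theorem 2 does not reach $f=(3-\sqrt5)/2$, where only Theorem 1 applies. Our results also leave open the order of the transition and the question of superconducting phase coherence.

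To summarize, irrational flux does not by itself drive the vortex ordering temperature to zero. Diagonal order near $f=1/3$ and checkerboard order near $f=1/2$ persist on whole intervals of flux, up to a temperature bounded below independently of denominators. The failure of the staircase state, seen numerically in Ref. [5] for four fractions, occurs at all but finitely many values of $f$ modulo 1.

---

[1] X. S. Ling *et al.*, Phys. Rev. Lett. **76**, 2989 (1996).

[2] C. Li, A. R. Kaczmarek, O. Lesser, M. W. Olszewski and K. C. Nowack, arXiv:2611.12548.

[3] S. Teitel and C. Jayaprakash, Phys. Rev. Lett. **51**, 1999 (1983).

[4] T. C. Halsey, Phys. Rev. Lett. **55**, 1018 (1985).

[5] C. Denniston and C. Tang, arXiv:cond-mat/9710060; Phys. Rev. B **60**, 3163 (1999).

[6] T. C. Halsey, Phys. Rev. B **31**, 5728 (1985).

[7] P. Gupta, S. Teitel and M. J. P. Gingras, Phys. Rev. Lett. **80**, 105 (1998).

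[8] S. Y. Park *et al.*, Phys. Rev. Lett. **85**, 3484 (2000); E. Granato, Phys. Rev. B **75**, 184527 (2007).

[9] E. Granato, arXiv:0806.2654.

[10] Z. Nussinov, arXiv:cond-mat/0107339.

[11] S. Shlosman, Commun. Math. Phys. **71**, 207 (1980); M. Biskup, L. Chayes and S. A. Kivelson, arXiv:math-ph/0310001.

[12] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chaps. 4, 5 and 8. For pair interactions, the Gibbs state is unique if the oscillations of the bond energies at each site sum to less than $2T$.

[13] A. Vallat and H. Beck, Phys. Rev. Lett. **68**, 3096 (1992).

[14] J. Villain, J. Phys. C **10**, 1717 (1977).

[15] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975); M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[16] A. Bach, M. Cicalese, L. Kreutz and G. Orlando, Calc. Var. **60**, 149 (2021).

[17] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).

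[18] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
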